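\documentclass[reqno]{amsproc}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem*{remark*}{Remark}
\numberwithin{equation}{section}

\newcommand\R{\mathbb{R}}
\newcommand\T{\mathbb{T}}
\newcommand\N{\mathbb{N}}
\newcommand\Z{\mathbb{Z}}
\newcommand\wh{\widehat}

\begin{document}

\title[Moduli of smoothness and Plancherel's theorem]
{Moduli of smoothness and Fourier transforms: two-sided estimates from
Plancherel's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{42B10, 26A15}
\keywords{Fourier transforms, moduli of smoothness, Pitt's inequality}

\begin{abstract}
We give a short, self-contained proof of the Gorbachev--Tikhonov inequalities
between the moduli of smoothness of a function on $\R^d$ or $\T^d$ and weighted
norms of its Fourier transform. The whole range of exponents is obtained from
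one truncation of the function and Plancherel's theorem. Neither the Pitt nor
the Hausdorff--Young inequality is assumed, and no interpolation theorems,
rearrangements, or $K$-functionals are used.
\end{abstract}
\maketitle

\section{Introduction}

This note concerns quantitative forms of the Riemann--Lebesgue lemma for the
Fourier transform
\[
\wh f(\xi)=\int_{\R^d}f(x)e^{i\xi x}\,dx.
\]
The model is the Lebesgue type bound
$|\wh f(\xi)|\lesssim\omega_l(f,1/|\xi|)_1$, in which
\[
\omega_l(f,t)_p=\sup_{|h|\le t}\|\Delta_h^lf\|_p,\qquad
\Delta_hf(x)=f(x+h)-f(x).
\]
In several variables, smoothness can also be measured by spherical averages.
Let $V_tf(x)$ be the mean value of $f$ over the sphere of radius $t$ centred at
$x$, and let
\[
V_{l,t}f=-2\binom{2l}{l}^{-1}\sum_{j=1}^l(-1)^j\binom{2l}{l-j}V_{jt}f .
\]
For $t>0$ and $l\in\N$ we put, as in \cite{GT},
\[
\begin{aligned}
\Omega_l(f,t)_p&=\|f-V_{l,t}f\|_p, &\theta&=2, &&\text{if } d\ge2,\\
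\Omega_l(f,t)_p&=\omega_l(f,t)_p, &\theta&=1, &&\text{if } d=1.
\end{aligned}
\]
Throughout, $1/p+1/p'=1$ and
\[
\gamma=d\Bigl(\frac1p+\frac1q-1\Bigr).
\]
The constants implied by $\lesssim$ and $\asymp$ depend only on $d,l,p,q$.

Gorbachev and Tikhonov \cite[Th.~2.1]{GT} proved that
\begin{equation}\label{intro}
\bigl\|\min(1,t|\xi|)^{\theta l}|\xi|^{-\gamma}\wh f(\xi)\bigr\|_q
\lesssim\Omega_l(f,t)_p,\qquad 1<p\le2,\quad p\le q\le p',
\end{equation}
and that the opposite inequality holds for $2\le p<\infty$, $p'\le q\le p$.
This extended estimates of Bray and Pinsky \cite{BP1,BP2} and Ditzian
\cite{Di}, which correspond to $q=p'$. The proof in \cite{GT} passes through
$K$-functionals and their realizations, using Riesz means for $d\ge2$ and the
Hilbert transform for $d=1$. It ends with an appeal to Pitt's inequality
\begin{equation}\label{pitt}
\bigl\||\xi|^{-\gamma}\wh g(\xi)\bigr\|_q\lesssim\|g\|_p,\qquad
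1<p\le2,\quad p\le q\le p'.
\end{equation}
The simplest earlier proof known to us is due to Bray \cite[Sect.~2]{Br}. For
$d\ge2$, he dispensed with $K$-functionals by applying \eqref{pitt} directly to
$f-V_{l,t}f$.

Both proofs quote \eqref{pitt}, and this is where the difficulty lies. Indeed,
since $\Omega_l(f,t)_p\lesssim\|f\|_p$, inequality \eqref{pitt} follows from
\eqref{intro} on letting $t\to\infty$. Its usual proof has three stages: the
Riesz--Thorin theorem gives the case $q=p'$ (Hausdorff--Young), the
Marcinkiewicz theorem gives the case $q=p$ (Hardy--Littlewood--Paley), and the
two cases are then interpolated; see \cite[Ch.~XII]{Zy} and \cite{Ho}. Another
route combines rearrangement estimates \cite{JT} with weighted Hardy
inequalities \cite{BH}.

Our aim is a proof that needs none of these tools. First, we replace the three
stages by the single estimate \eqref{key} below. Its integral with respect to
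the truncation height gives \eqref{pitt} for all $q$ at once. Second, we pass
from \eqref{pitt} to \eqref{intro} with one average of
$|1-e^{iy\xi}|^{\theta l}$, which serves all dimensions, including $d=1$. The
only Fourier inequalities we assume are
\begin{equation}\label{basic}
\|\wh g\|_\infty\le\|g\|_1,\qquad \|\wh g\|_2^2=(2\pi)^d\|g\|_2^2 .
\end{equation}

Several ideas are borrowed. Cutting a function at a variable height and
integrating over the height is Marcinkiewicz's device. That \eqref{basic} alone
yields Fourier inequalities is the theme of Jodeit and Torchinsky \cite{JT},
and a related splitting underlies the proof of the Sobolev embedding by Chemin
and Xu \cite{CX}. The second step follows \cite{BP2,Br} and uses a
trigonometric identity from Dai and Ditzian \cite{DD}. For $d=1$, averaging
over the step of the difference is taken from \cite{BP1}; see also
\cite[Prop.~1.1]{KT}. Our contribution is the estimate \eqref{key}, with the
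choice of the function $\Lambda$ that makes it cover every exponent.

Section~2 contains the theorem and its complete proof. In Section~3 we observe
that the same proof works on $\T^d$. Section~4 discusses the constants. The
refinements in \cite{GT} for radial and general monotone functions are not
considered here.

\section{Two-sided estimates. The case of functions on $\R^d$}

We prove \cite[Th.~2.1]{GT} in its full range.

\begin{theorem}\label{t1}
Let $d\ge1$ and $f\in L^p(\R^d)$.

\smallbreak\noindent
\textup{(A)} If $1<p\le2$ and $p\le q\le p'$, then
$|\xi|^{-\gamma}\wh f(\xi)\in L^q(\R^d)$ and
\[
\bigl\|\min(1,t|\xi|)^{\theta l}|\xi|^{-\gamma}\wh f(\xi)\bigr\|_q
\lesssim\Omega_l(f,t)_p.
\]

\smallbreak\noindent
\textup{(B)} If $2\le p<\infty$, $q>1$, $\max\{q,q'\}\le p$, and
$|\xi|^{-\gamma}\wh f(\xi)\in L^q(\R^d)$, then
\[
\Omega_l(f,t)_p\lesssim
\bigl\|\min(1,t|\xi|)^{\theta l}|\xi|^{-\gamma}\wh f(\xi)\bigr\|_q.
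\]
\end{theorem}

\begin{remark*}
Fourier transforms are taken in the sense of tempered distributions. In (A),
$\wh f$ is a function because $L^p\subset L^1+L^2$. In (B), the hypothesis
means that $\wh f$ is a locally integrable function with the stated property.
\end{remark*}

\subsection{Weighted Fourier inequalities}

\begin{lemma}\label{l1}
Let $g\in L^p(\R^d)$.

\smallbreak\noindent
\textup{(A)} If $1<p\le2$ and $p\le q\le p'$, then
$\bigl\||\xi|^{-\gamma}\wh g\bigr\|_q\lesssim\|g\|_p$.

\smallbreak\noindent
\textup{(B)} If $2\le p<\infty$, $p'\le q\le p$, and
$|\xi|^{-\gamma}\wh g\in L^q(\R^d)$, then
$\|g\|_p\lesssim\bigl\||\xi|^{-\gamma}\wh g\bigr\|_q$.
\end{lemma}

\begin{proof}
(A) If $p=2$, then $q=2$ and this is Plancherel's theorem. Let $p<2$ and
$\|g\|_p=1$. Put
\[
G=\tfrac12|\wh g|,\qquad w=|\xi|^d,\qquad \Lambda=\min\bigl(wG,\,G^{1-p'}\bigr),
\]
and disregard the points where $wG=0$.

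Fix $\lambda>0$ and cut $g$ at the height $\lambda$:
\[
g_\lambda=g\chi_{\{|g|\le\lambda\}}\in L^2,\qquad
a=\|g-g_\lambda\|_1=\int_{|g|>\lambda}|g|\,dx\le\lambda^{1-p}.
\]
Since $|\wh g|\le|\wh{g_\lambda}|+a$, at almost every point we have
$G\le|\wh{g_\lambda}|$ or $G\le a$. In the second case
$G^{1-p'}\ge\lambda^{(1-p)(1-p')}=\lambda$, so $\Lambda<\lambda$ is possible
only if $wG<\lambda$. Hence
\[
G^2\le|\wh{g_\lambda}|^2+\min(a,\lambda/w)^2
\qquad\text{a.e. on }\{\Lambda<\lambda\}.
\]
The set $\{w<s\}$ has measure at most $2^ds$, and so
\[
\int_{\R^d}\min(a,\lambda/w)^2\,d\xi=\int_0^a2u\,|\{w<\lambda/u\}|\,du
\le2^{d+1}\lambda a\le(2\pi)^d\lambda a.
\]
Together with Plancherel's theorem for $g_\lambda$, this gives
\begin{equation}\label{key}
\int_{\Lambda<\lambda}G^2\,d\xi\le(2\pi)^d\bigl(\|g_\lambda\|_2^2+\lambda a\bigr)
=(2\pi)^d\int_{\R^d}|g|\min(|g|,\lambda)\,dx.
\end{equation}

Multiply \eqref{key} by $(2-p)\lambda^{p-3}$ and integrate over $\lambda>0$.
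Since
\[
(2-p)\int_\Lambda^\infty\lambda^{p-3}\,d\lambda=\Lambda^{p-2},\qquad
(2-p)\int_0^\infty\min(|g|,\lambda)\lambda^{p-3}\,d\lambda=\frac{|g|^{p-1}}{p-1},
\]
Tonelli's theorem yields
\begin{equation}\label{all}
\int_{\R^d}G^2\Lambda^{p-2}\,d\xi\le\frac{(2\pi)^d}{p-1}.
\end{equation}
This proves (A), because with $\Phi=w^{1/p'}G$ and $p\le q\le p'$ we have
\[
G^2\Lambda^{p-2}=\max\bigl(w^{p-2}G^p,\,G^{p'}\bigr)
=\frac{\max(\Phi^p,\Phi^{p'})}{w}\ge\frac{\Phi^q}{w}
=\bigl(|\xi|^{-\gamma}G\bigr)^q.
\]

(B) Part (A) applies to the pair $(p',q')$, for which $\gamma$ changes sign.
Thus, if $\wh\varphi\in C_c^\infty(\R^d)$, H\"older's inequality gives
\[
(2\pi)^d\Bigl|\int g\,\overline\varphi\,dx\Bigr|
=\Bigl|\int\wh g\,\overline{\wh\varphi}\,d\xi\Bigr|
\le\bigl\||\xi|^{-\gamma}\wh g\bigr\|_q\bigl\||\xi|^{\gamma}\wh\varphi\bigr\|_{q'}
\lesssim\bigl\||\xi|^{-\gamma}\wh g\bigr\|_q\|\varphi\|_{p'}.
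\]
Such functions $\varphi$ are dense in $L^{p'}$, and (B) follows.
\end{proof}

\subsection{The multiplier}
Let $\mu$ be the uniform probability measure on the unit sphere if $d\ge2$, and
on $[-1,1]$ if $d=1$. Define
\[
m(\xi)=\int|1-e^{iy\xi}|^{\theta l}\,d\mu(y).
\]

\begin{lemma}\label{l2}
For $\xi\in\R^d$ we have $m(\xi)\asymp\min(1,|\xi|)^{\theta l}$.
\end{lemma}

\begin{proof}
The upper bound follows from
\begin{equation}\label{triv}
|1-e^{iy\xi}|\le2\min(1,|\xi|),\qquad |y|\le1.
\end{equation}
For the lower bound, let $s=|\xi|/4>0$. Under $\mu$, the variable $u=y\xi/|\xi|$
has on $(-1,1)$ the density $c_d(1-u^2)^{(d-3)/2}$ if $d\ge2$, and $1/2$ if
$d=1$. This density is bounded away from zero on $[0,1/2]$. Therefore
\[
m(\xi)\gtrsim\int_0^{1/2}|\sin2su|^{\theta l}\,du
=\frac1{2s}\int_0^s|\sin v|^{\theta l}\,dv\gtrsim\min(1,s)^{\theta l}.
\]
In the last step we use $\sin v\ge2v/\pi$ if $s\le\pi/2$. If $s>\pi/2$, we use
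that $[0,s]$ contains at least $s/\pi$ full quarter-periods of the sine.
\end{proof}

\subsection{Proof of Theorem \ref{t1}}
The inclusion $|\xi|^{-\gamma}\wh f\in L^q$ in (A) is Lemma~\ref{l1}~(A). For
the inequalities, recall that translating $f$ by $h$ multiplies $\wh f$ by
$e^{-ih\xi}$.

\subsubsection*{The case of $d\ge2$}
The operator $V_t$ multiplies $\wh f$ by $\int\cos(ty\xi)\,d\mu(y)$. By the
binomial theorem,
\[
|1-e^{iu}|^{2l}=\binom{2l}{l}+2\sum_{j=1}^l(-1)^j\binom{2l}{l-j}\cos ju.
\]
Hence $g=f-V_{l,t}f\in L^p$ has the Fourier transform
$\binom{2l}{l}^{-1}m(t\xi)\wh f(\xi)$, and Lemma~\ref{l2} gives
\[
|\wh g(\xi)|\asymp\min(1,t|\xi|)^{2l}|\wh f(\xi)|.
\]
Both parts of the theorem are now Lemma~\ref{l1} for this $g$.

\subsubsection*{The case of $d=1$}
For $|y|\le1$, the Fourier transform of $\Delta_{ty}^lf$ has modulus
$|1-e^{ity\xi}|^l|\wh f(\xi)|$. Under the assumptions of (A), Minkowski's
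inequality and Lemma~\ref{l1}~(A) give
\[
\bigl\|m(t\xi)|\xi|^{-\gamma}\wh f\bigr\|_q
\le\int\bigl\||1-e^{ity\xi}|^l|\xi|^{-\gamma}\wh f\bigr\|_q\,d\mu(y)
\lesssim\omega_l(f,t)_p,
\]
and it remains to apply Lemma~\ref{l2}. Under the assumptions of (B),
Lemma~\ref{l1}~(B) and \eqref{triv} give
\[
\|\Delta_{ty}^lf\|_p\lesssim
\bigl\|\min(1,t|\xi|)^l|\xi|^{-\gamma}\wh f\bigr\|_q,
\]
and we take the supremum over $|y|\le1$.\qed

\section{Two-sided estimates. The case of functions on $\T^d$}

Let $\T^d=(-\pi,\pi]^d$ and $\wh f_n=\int_{\T^d}f(x)e^{inx}\,dx$. The following
periodic result is \cite[Th.~5.1]{GT}. Its original proof uses a transference
by entire functions and an inequality of Nursultanov. Here it needs no further
ideas.

\begin{theorem}
Theorem~\ref{t1} holds for $f\in L^p(\T^d)$ if $\xi$, $\wh f(\xi)$,
$|\xi|^{-\gamma}$, and $L^q(\R^d)$ are replaced by $n$, $\wh f_n$,
$(1+|n|)^{-\gamma}$, and $l^q(\Z^d)$.
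\end{theorem}

\begin{proof}
The proof of Lemma~\ref{l1}~(A) uses only \eqref{basic} and the bound
$|\{w<s\}|\le2^ds$. Both hold for the counting measure on $\Z^d$ and
$w=(1+|n|)^d$. Indeed, the set $\{w<s\}$ is empty for $s\le1$ and has at most
$(2s^{1/d}-1)^d$ points for $s>1$. In Lemma~\ref{l1}~(B), take $\varphi$ to be
a trigonometric polynomial. The rest of Section~2 applies with $\xi=n$.
\end{proof}

\section{Discussion of the constants}

Inequality \eqref{all} gives Lemma~\ref{l1}~(A) in the explicit form
\[
\bigl\||\xi|^{-\gamma}\wh g\bigr\|_q
\le2\biggl(\frac{(2\pi)^d}{p-1}\biggr)^{1/q}\|g\|_p.
\]
The constants in Lemma~\ref{l2} depend only on $d$ and $l$. So
Theorem~\ref{t1}~(A) holds with the constant $C(d,l)(p-1)^{-1/q}$ and, by the
duality step, Theorem~\ref{t1}~(B) holds with $C(d,l)(p-1)^{1/q'}$.

The dependence on $p$ and $q$ in (A) is optimal. To see this, take
$f(x)=e^{-|x|^2/2}$ and let $t\to\infty$. Then $\Omega_l(f,t)_p$ is bounded by
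a constant depending only on $d$ and $l$, while the left-hand side of (A) tends
to
\[
\bigl\||\xi|^{-\gamma}\wh f\bigr\|_q
\ge\Bigl(\int_{|\xi|<1}|\xi|^{-\gamma q}\,d\xi\Bigr)^{1/q}
=\Bigl(\frac{v_d\,p'}{q}\Bigr)^{1/q}\ge c(d)\,(p-1)^{-1/q},
\]
where $v_d$ is the volume of the unit ball.

\end{document}
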